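\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\hSLE}{hSLE}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\PartF}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cond}{\,|\,}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Gaussian Free Field Fluctuations of Multiple SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
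\maketitle

\begin{abstract}
We consider multiple $\SLE_\kappa$ with $N$ nested curves and $2N$ distinct endpoints, for $\kappa\in(0,4)$. For $N=2$, the marginal laws are hypergeometric SLE. We show that, for every $N$, the drift of each curve lies between the drifts of two explicit $\SLE_\kappa(\underline\rho)$ processes. Combining this with reversibility, we prove a central limit theorem for regularly spaced endpoints: as $N\to\infty$, the centered height function of the curves converges, without any normalization, to $\frac{\sqrt\kappa}{2\pi}$ times the Gaussian free field.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec::intro}
The Schramm--Loewner evolution $\SLE_\kappa$~\cite{Sch00} describes a single interface of a critical planar model. When the boundary condition changes at $2N$ points, there are $N$ interfaces. Given their connectivity, they are described by multiple $\SLE_\kappa$~\cite{KL07,PW19,BPW21}. This has been proved, for instance, for branches of the uniform spanning tree ($\kappa=2$)~\cite{Kar20} and for Ising interfaces ($\kappa=3$)~\cite{BPW21}. For $N=2$, each curve is a hypergeometric SLE~\cite{Wu20}, a process which goes back to~\cite{Zha10}. For larger $N$, the drift is the logarithmic derivative of a partition function which is in general not elementary, see~\cite{FLPW}.

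The $\SLE_\kappa(\underline\rho)$ processes are much better understood, because they are flow lines of the Gaussian free field (GFF)~\cite{Dub09,MS16}. Liu~\cite{Liu24} connected the two families: for $\kappa\in(4,8)$, hypergeometric SLE becomes an $\SLE_\kappa(\underline\rho)$ once a boundary hitting point is given. He used this to prove its reversibility. In this paper, we look for a connection of this kind for simple curves which is uniform in $N$, and we use it to determine the fluctuations of multiple SLE when $N$ is large.

Let $\Omega$ be a Jordan domain with distinct boundary points $x_1,\ldots,x_N,y_N,\ldots,y_1$ in counterclockwise order. The \emph{rainbow $\SLE_\kappa$} is the multiple $\SLE_\kappa$ $(\eta_1,\ldots,\eta_N)$ in which $\eta_j$ joins $x_j$ to $y_j$. We denote its partition function by $\PartF$. Its \emph{height function} is
\[H(z):=\#\{j:\ \eta_j\text{ separates }z\text{ from the arc }(y_1x_1)\}.\]
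The boundary values of $H$ are deterministic, and we denote by $u$ their bounded harmonic extension.

\begin{theorem}\label{thm::drift}
Fix $\kappa\in(0,4)$, $N\ge1$ and $x_1<\cdots<x_N<y_N<\cdots<y_1=\infty$. For every $1\le i\le N$,
\begin{equation}\label{eqn::drift}
0\le \kappa\,\partial_{x_i}\log\PartF-\sum_{k\ne i}\frac{2}{x_i-x_k}+\sum_{k=2}^N\frac{2}{x_i-y_k}\le\frac{4-\kappa}{y_N-x_i}.
\end{equation}
Moreover, for every $z\in\HH$, we have $|\E[H(z)]-u(z)|\le 1-\frac\kappa4$.
\end{theorem}

The lower bound in~\eqref{eqn::drift} is the drift of $\SLE_\kappa(\underline\rho)$ with weight $2$ at the other points $x_k$ and weight $-2$ at $y_2,\ldots,y_N$. The upper bound is obtained by changing the weight at $y_N$ to $\kappa-6$. Thus, however large $N$ is, a single force point of bounded weight controls the error.

Next, we let $N\to\infty$ in the unit disc $\U$. We assume that, for some fixed $\delta>0$,
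\begin{equation}\label{eqn::spacing}
\begin{gathered}
\text{the arcs $(x_jx_{j+1})$ and $(y_{j+1}y_j)$ have length in $\big[\tfrac{\delta}{N},\tfrac{1}{\delta N}\big]$,}\\
\text{and the arcs $(x_Ny_N)$ and $(y_1x_1)$ have length at least $\tfrac\delta N$.}
\end{gathered}
\end{equation}
For example, the $2N$ points may be equally spaced. The following is our main result.

\begin{theorem}\label{thm::gff}
Fix $\kappa\in(0,4)$ and assume~\eqref{eqn::spacing}. Let $\Gamma$ be the zero-boundary GFF in $\U$, with covariance $G(z,w)=\log\left|\frac{1-z\overline w}{z-w}\right|$. Then, as $N\to\infty$,
\[H-\E[H]\longrightarrow\frac{\sqrt\kappa}{2\pi}\,\Gamma\]
in law in the Sobolev space $\mathcal H^{-s}(\U)$, for every $s>1$.
\end{theorem}

The limit does not depend on the positions of the marked points. Along the way, we show that $\sup|H-u|=O(\log N)$ with high probability (Lemma~\ref{lem::rigidity}).

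Theorem~\ref{thm::gff} is an analogue for SLE of Kenyon's theorem on the dimer height function~\cite{Ken01}. The earlier works on many SLE curves that we know of treat curves with a common target, driven by Dyson Brownian motion. In that setting, \cite{dMS16,HK18} find the hydrodynamic limit of the Loewner maps, and~\cite{KK21} couples the Loewner chain with a GFF. For the rainbow with distinct endpoints, an exact coupling is classical when $\kappa=4$: the curves are level lines of the GFF~\cite{SS13,PW19}, and~\eqref{eqn::drift} is an equality. For $\kappa<4$, two difficulties appear. The curves are not the flow lines of one GFF with fixed boundary data, and the field coupled with a single curve records its winding as well as its position.

We handle the first difficulty as follows. Given its neighbors, each curve is a chordal SLE, so it carries the martingale of the SLE/GFF coupling~\cite{Dub09,SS13,She16,MS16}. We sum these $N$ local identities into one exact equation, similar in spirit to the loop equations for random matrices~\cite{Joh98}. For the second difficulty, we use the reversibility of SLE~\cite{Zha08}: reversing the curves changes the sign of the winding and preserves the height. Our argument needs neighboring curves to be well separated (Lemma~\ref{lem::close}), and it does not cover $\kappa>4$. We also do not treat other link patterns.

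The rest of the paper has three sections.
\begin{itemize}
\item Section~\ref{sec::pre} collects the known facts on SLE and multiple SLE that we use.
\item In Section~\ref{sec::drift}, we compute the mean of a field built from the curves and deduce Theorem~\ref{thm::drift}.
\item In Section~\ref{sec::gff}, we write this field as a martingale plus a bounded term. We prove Theorem~\ref{thm::gff} by showing that the bounded term and the winding are asymptotically deterministic.
\end{itemize}
Throughout, $\kappa\in(0,4)$ and $\sigma:=1-\frac\kappa4$. We write $\omega_D(z,J)$ for harmonic measure, $\CR(z,D)$ for conformal radius, $B(z,r)$ for the open disc, and $(f,\varphi):=\int f\varphi\,d\Leb$.

\section{Preliminaries}
\label{sec::pre}
\subsection{Loewner chain and $\SLE$}
Let $(g_t)$ be the chordal Loewner chain of a simple curve, so that $\partial_tg_t=2/(g_t-W_t)$. Suppose that $W$ is a continuous semimartingale with $d\langle W\rangle_t=\kappa\,dt$. Put $Z_t(z):=g_t(z)-W_t$ and $V^k_t:=g_t(v_k)$ for real points $v_k$. It\^o's formula gives, for any weights $\rho_k$,
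\begin{equation}\label{eqn::ito}
d\Big(\arg Z_t+\sigma\arg g_t'+\sum_k\frac{\rho_k}{2}\arg(g_t-V^k_t)\Big)=-\Im\frac1{Z_t}\,\Big(dW_t-\sum_k\frac{\rho_k\,dt}{W_t-V_t^k}\Big).
\end{equation}
The Green's function $G_t$ and the conformal radius $\CR_t$ of the slit domain satisfy
\begin{equation}\label{eqn::hadamard}
dG_t(z,w)=-4\,\Im\frac1{Z_t(z)}\,\Im\frac1{Z_t(w)}\,dt,\qquad d\log\CR_t(z)=-4\Big(\Im\frac1{Z_t(z)}\Big)^2dt.
\end{equation}

Chordal $\SLE_\kappa$ in $\HH$ from $0$ to $\infty$ is the curve $\eta$ driven by $\sqrt\kappa B_t$. For $\kappa<4$ it is simple and transient, and it meets $\R$ only at $0$~\cite{RS05}. It is reversible~\cite{Zha08}. By~\cite{AK08} and~\cite{Bef08}, for $x\in\R\setminus\{0\}$, $z\in\HH$ and $r>0$,
\begin{equation}\label{eqn::hitting}
\PP[\eta\cap B(x,r)\ne\emptyset]\le C\Big(\frac r{|x|}\Big)^{\frac8\kappa-1},\qquad \PP[\CR(z,\HH\setminus\eta)\le r\CR(z,\HH)]\le Cr^{1-\frac\kappa8}.
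\end{equation}
The next lemma is the first-moment part of the SLE/GFF coupling.

\begin{lemma}\label{lem::single}
Let $\phi$ map the component of $\HH\setminus\eta$ containing $z$ conformally onto $\HH$, with $\phi(\infty)=\infty$. Choose $\arg\phi'$ to vanish on the real boundary of this component. Define
\[X(z):=\one_{\{z\text{ is to the right of }\eta\}}-\frac\sigma\pi\arg\phi'(z).\]
Then $\E[X(z)]=1-\frac1\pi\arg z$, and $\sup_z\E|X(z)|^p<\infty$ for every $p\ge1$.
\end{lemma}
\begin{proof}
By~\eqref{eqn::ito}, the process $1-\frac1\pi(\arg Z_t+\sigma\arg g_t')$ is a local martingale. It converges to $X(z)$, since an affine normalization of $g_t$ converges to $\phi$. By~\eqref{eqn::hadamard}, its total bracket is $\frac{\kappa}{4\pi^2}\log(\CR_0/\CR_\infty)$. By~\eqref{eqn::hitting}, this has an exponential tail, uniformly in $z$.
\end{proof}

\subsection{Rainbow $\SLE$}
For $1\le j\le N-1$, put $I_j:=(x_jx_{j+1})$ and $J_j:=(y_{j+1}y_j)$. Put also $I_0:=(y_1x_1)$ and $I_N:=(x_Ny_N)$. The curves cut $\Omega$ into components $C_0,\ldots,C_N$, where $C_j$ borders $I_j$ and $H=j$ on $C_j$. Let $U_j:=C_{j-1}\cup\eta_j\cup C_j$, without the endpoints of $\eta_j$. Let $D_j$ be the component of $\Omega\setminus\eta_j$ bordering $I_N$, and let $D_0:=\Omega$.

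The rainbow $\SLE_\kappa$ is the unique law on disjoint simple curves under which each $\eta_j$, given the others, is a chordal $\SLE_\kappa$ in $U_j$~\cite{BPW21}. We use the following facts from~\cite{KL07} and~\cite[Sections 3 and 4]{PW19}.
\begin{enumerate}
\item[(R1)] The law is invariant under conformal and anti-conformal maps. By reversibility, the orientation of the curves is irrelevant. Hence we may exchange the roles of the $x_j$ and the $y_j$, and we may exchange the roles of $I_0$ and $I_N$.
\item[(R2)] Given some of the curves, the others form independent rainbows in the complementary components. Given an initial segment of a curve, what remains is a rainbow in the slit domain.
\item[(R3)] The law of $\eta_j$ has a bounded density with respect to chordal $\SLE_\kappa$ in $\Omega$. The law of $(\eta_j,\eta_{j+1})$ has a bounded density with respect to the law obtained by sampling a chordal $\SLE_\kappa$ in $\Omega$ and then one in $D_j$. The bounds depend on the marked points. This follows from the cascade relation and the power-law bound for $\PartF$.
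\item[(R4)] In $\HH$ with $y_1=\infty$, the function $\PartF$ is smooth and positive. The driving function of $\eta_i$ satisfies $dW_t=\sqrt\kappa\,dB_t+\kappa\,\partial_{x_i}\log\PartF\,dt$. Here the derivative is evaluated with $W_t$ in place of $x_i$, and with the other points replaced by their images under $g_t$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm::drift}}
\label{sec::drift}
In this section, $\Omega=\HH$ and $y_1=\infty$. We use the convention $x_{N+1}:=x_N$ and $y_{N+1}:=y_N$.

Let $U$ be a Jordan subdomain of $\HH$ cut out by some of the curves, and let $y\in\partial U$. We put $a_{U,y}:=\arg\phi'$, where $\phi:U\to\HH$ is conformal and $\phi(y)=\infty$. The branch is chosen to vanish on the arcs $I_k$ which border $U$. Two such maps differ by a M\"obius map. Hence, for $1\le j\le N-1$,
\begin{equation}\label{eqn::sink}
a_{U,y_{j+1}}=a_{U,y_j}+2\pi\,\omega_U(\cdot,J_j),\qquad U\in\{C_j,D_j\}.
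\end{equation}
Moreover, $a_{C_j,y_j}=0$ on $J_j$. To see this, first uniformize $D_j$, and then map out the hull bounded by the image of $\eta_{j+1}$. Both derivatives have argument zero on $I_j$ and on $J_j$.

We define the field
\begin{equation}\label{eqn::field}
h(z):=j-\frac\sigma\pi\,a_{C_j,y_{j+1}}(z),\qquad z\in C_j,\quad 0\le j\le N.
\end{equation}
It is harmonic off the curves. It equals $j$ on $I_j$ and $j-2\sigma$ on $J_j$. Our first goal is to compute $\E[h]$. In the next three lemmas, constants may depend on the marked points.

\begin{lemma}\label{lem::moments}
For every $p\ge1$, we have $\sup_z\E|h(z)|^p<\infty$.
\end{lemma}
\begin{proof}
Suppose $z\in C_j$ with $1\le j\le N-1$. The uniformizing map of $C_j$ is a composition of M\"obius maps, the map of Lemma~\ref{lem::single} for $\eta_j$, and the map of Lemma~\ref{lem::single} for the image of $\eta_{j+1}$. The M\"obius maps contribute a bounded amount to the argument. By (R3), we may take the two curves to be successive chordal SLEs, and Lemma~\ref{lem::single} applies to each. For $C_0$ and $C_N$, only one curve is involved.
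\end{proof}

\begin{lemma}\label{lem::close}
Let $K\subset\HH$ be compact. Let $K_\eps$ be the set of points of $K$ at distance at most $2\eps$ from two different curves. There is $c>0$ such that $\E[\Leb(K_\eps)]\le C\eps^{2+c}$ for all small $\eps$.
\end{lemma}
\begin{proof}
A point of $K_\eps$ is within $2\eps$ of two consecutive curves. Fix $j$ and condition on $\eta_j$. By (R3), we may assume that $\eta_{j+1}$ is a chordal SLE in $D_j$. Let $K'\subset\HH$ be a compact neighborhood of $K$. Let $\mathcal Q$ be the set of Whitney squares of $D_j$ which lie in $K'$ and come within $4\eps$ of $\eta_j$. The contribution of the pair $(\eta_j,\eta_{j+1})$ to $\Leb(K_\eps)$ is at most $C\eps^2$ times the number of squares of $\mathcal Q$ hit by $\eta_{j+1}$.

Put $f:=\omega_{D_j}(\cdot,(x_{j+1}y_{j+1}))$ and $\beta:=\frac8\kappa-1$. Since $\kappa<4$, we may fix $p\in(1,\beta)$. Beurling's estimate gives $f\le C\eps^{1/2}$ on the squares of $\mathcal Q$. Map $(D_j;x_{j+1},y_{j+1})$ to $(\HH;0,\infty)$, so that $f$ becomes $1-\frac1\pi\arg$. Then~\eqref{eqn::hitting} shows that a square with center $z$ is hit with probability at most $Cf(z)^\beta$. Koebe's theorem shows that $f\le C\dist(\cdot,\partial D_j)|\nabla f|$ on these squares. Therefore the expected number of squares hit is at most
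\[C\sum_{Q\in\mathcal Q}\int_Q\frac{f^\beta}{\dist(\cdot,\partial D_j)^2}\le C\eps^{(\beta-p)/2}\int_{K'\cap D_j}f^{p-2}|\nabla f|^2.\]
Extended by zero, $f$ is subharmonic in $\HH$. Since $p>1$, Caccioppoli's inequality bounds the last integral by $C_p\int|\nabla\chi|^2f^p\le C$, where $\chi\in C_c^\infty(\HH)$ is a fixed function equal to $1$ on $K'$.
\end{proof}

For $1\le j\le N-1$, let $\omega_j:=\omega_{C_j}(\cdot,J_j)$, extended by zero outside $C_j$. It is subharmonic in $\HH$. Write $\Delta\omega_j=\mu_j+\mu_j'$, where the positive measures $\mu_j$ and $\mu_j'$ are carried by $\eta_j$ and $\eta_{j+1}$ respectively. Put $\omega_N:=0$ and $\mu_N:=0$. Let $\mathcal G$ be the inverse of $-\Delta$ with zero boundary values, and define
\[\Lambda:=\omega_\HH(\cdot,(y_Ny_1)),\qquad S:=\sum_j\mathcal G\mu_j.\]
The Riesz decomposition of $\omega_j$ gives
\begin{equation}\label{eqn::riesz}
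\Lambda-S=\sum_j\big(\omega_j+\mathcal G\mu_j'\big).
\end{equation}
In particular, $0\le S\le\Lambda$.

\begin{lemma}\label{lem::mean}
For every $z\in\HH$, we have $\E[h(z)]=u(z)-2\sigma\,\E[\Lambda(z)-S(z)]$.
\end{lemma}
\begin{proof}
Put $h_j:=h+2\sigma\omega_j$. By~\eqref{eqn::sink}, on both $C_{j-1}$ and $C_j$ the function $h_j$ is given by~\eqref{eqn::field} with the point $y_j$ sent to infinity. Let $\phi$ map $(U_j;x_j,y_j)$ to $(\HH;0,\infty)$. By Lemma~\ref{lem::single}, the conditional mean of $h_j$ given $(\eta_k)_{k\ne j}$ equals $j-\frac1\pi\arg\phi-\frac\sigma\pi a_{U_j,y_j}$ on $U_j$. This function is harmonic in $U_j$.

Fix $\psi\in C_c^\infty(\HH)$ with support $K$. Let $\zeta_j$ be a smooth function with values in $[0,1]$ which depends only on $\eta_j$. We take it equal to $1$ within distance $\eps$ of $\eta_j$ and to $0$ beyond distance $2\eps$, with $k$-th derivatives $O(\eps^{-k})$. Put $\zeta_0=\zeta_{N+1}=0$ and
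\[\psi_j:=\psi\,(1-\zeta_{j-1})(1-\zeta_{j+1})\one_{U_j}.\]
This function belongs to $C_c^\infty(U_j)$ and is determined by $(\eta_k)_{k\neq j}$. Thus $\E[(h_j,\Delta\psi_j)]=0$. Since $h_j$ and $h$ are harmonic off the curves, we get
\begin{equation}\label{eqn::local}
\E[(h_j,\Delta(\psi_j\zeta_j))]=0,\qquad \Big(h,\Delta\Big(\psi\prod_j(1-\zeta_j)\Big)\Big)=0.
\end{equation}

Outside $K_\eps$, we have $\psi_j\zeta_j=\psi\zeta_j$ and $\psi\prod_j(1-\zeta_j)=\psi(1-\sum_j\zeta_j)$. By H\"older's inequality and Lemmas~\ref{lem::moments} and~\ref{lem::close}, making these substitutions in~\eqref{eqn::local} produces an error whose mean is at most
\[C\eps^{-2}\,\E\Big[\int_{K_\eps}(1+|h|)\Big]\le C_p\,\eps^{-2+(2+c)(1-1/p)}.\]
For large $p$, this tends to $0$ with $\eps$. Adding the identities, we obtain
\[\E[(h,\Delta\psi)]=-2\sigma\sum_j\E\Big[\int\psi\zeta_j\,d(\mu_j+\mu_j')\Big]+o(1)\longrightarrow-2\sigma\sum_j\E\Big[\int\psi\,d\mu_j\Big].\]
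Here we used dominated convergence: the curves are disjoint, and $(\mu_j+\mu_j')(K)$ has a deterministic bound because $0\le\omega_j\le1$.

Therefore $\E[h-2\sigma S]$ is weakly harmonic. By Lemma~\ref{lem::moments}, it is bounded and continuous. As $z$ tends to a point of one of the open arcs $I_j$ or $J_j$, almost surely $S(z)\to0$ and $h(z)$ tends to its boundary value. By uniform integrability, $\E[h-2\sigma S]$ has the same boundary values as $u-2\sigma\Lambda$, so the two functions are equal.
\end{proof}

We now reverse the curves. Translate so that $x_1=0$. The map $\iota(z):=1/\overline z$ preserves $\HH$, exchanges the roles of the $x_j$ and the $y_j$, and preserves heights. Let $h^-(z)$ be the field~\eqref{eqn::field} of the curves $\iota(\eta_j)$, evaluated at $\iota(z)$. In general, a superscript $-$ denotes an object defined from the reversed curves in this way.

For $z\in C_j$, let $\phi$ map $(C_j;x_{j+1},y_{j+1})$ to $(\HH;0,\infty)$. The derivative of $\iota\circ\phi\circ\iota$ at $\iota(z)$ has argument $-a_{C_j,y_{j+1}}(z)+2\arg\phi(z)-2\arg z$. This is the required branch: it vanishes on $J_j$ if $1\le j\le N-1$, and on $I_j$ if $j\in\{0,N\}$. Thus the winding cancels in the sum:
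\begin{equation}\label{eqn::sum}
\frac{h+h^-}{2}=H+\sigma(\theta_C-\theta),\qquad\text{where }\theta_C:=1-\frac{\arg\phi}\pi,\quad\theta:=1-\frac{\arg z}{\pi}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm::drift}]
We begin with the mean height. By (R1), Lemma~\ref{lem::mean} applies to both $h$ and $h^-$. Since $\Lambda+\Lambda^-\le\theta$, identity~\eqref{eqn::sum} gives
\begin{equation}\label{eqn::meanbound}
u\le\E[H+\sigma\theta_C]\le u+\sigma\theta.
\end{equation}
As $\theta$ and $\theta_C$ take values in $[0,1]$, we get $|\E[H]-u|\le\sigma$.

Next, we prove~\eqref{eqn::drift}. Denote its middle expression by $R$. Fix $z$, and grow $\eta_i$ until it leaves a small neighborhood of $x_i$. Let $u_t,\Lambda_t,S_t$ be the analogues of $u,\Lambda,S$ in the slit domain, evaluated at $z$. Put $Y_t:=u_t-\frac\sigma\pi\arg g_t'(z)$. By (R2) and Lemma~\ref{lem::mean},
\[\E[h(z)\cond\LF_t]=Y_t-2\sigma\,\E[\Lambda_t-S_t\cond\LF_t].\]
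The Green's function decreases with the domain. Hence $S_t$ is non-increasing in $t$, and by~\eqref{eqn::riesz} so is $\Lambda_t-S_t$. It follows that $Y_t$ is a supermartingale and that $Y_t-2\sigma\Lambda_t$ is a submartingale.

On the other hand, apply~\eqref{eqn::ito} with weight $2$ at the $x_k$, $k\ne i$, and weight $-2$ at $y_2,\ldots,y_N$. Together with (R4) and the Loewner equation, it gives
\begin{equation}\label{eqn::dY}
dY_t=\frac1\pi\Im\frac1{Z_t}\,\big(\sqrt\kappa\,dB_t+R_t\,dt\big),\qquad d\Lambda_t=\frac2\pi\Im\frac1{Z_t}\,\frac{dt}{g_t(y_N)-W_t},
\end{equation}
where $R_t$ is $R$ evaluated at the configuration at time $t$. We have $\Im(1/Z_t)<0$, and $R_t$ is continuous in $t$. The signs of the two drifts at $t=0$ give $0\le R\le4\sigma/(y_N-x_i)$, which is~\eqref{eqn::drift}.
\end{proof}

We will also need a boundary estimate.

\begin{corollary}\label{cor::boundary}
Let $J$ be $I_j$ or $J_j$. Put $p(z):=1$ if $z\notin C_j$, and let $p(z)$ be the harmonic measure of the curves in $C_j$ if $z\in C_j$. Then $\E[p(z)]\le CN(1-\omega_\Omega(z,J))$, where $C$ depends only on $\kappa$.
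\end{corollary}
\begin{proof}
By~\eqref{eqn::meanbound}, we have $\E[H+\sigma\theta_C]\le(N+1)\theta$, and on $C_0$ we have $\theta_C=\omega_{C_0}(\cdot,\eta_1)$. If $j<N$, apply this to the rainbow $(\eta_{j+1},\ldots,\eta_N)$ in $D_j$. We get
\[\PP[H(z)>j]+\E\big[\one_{\{z\in C_j\}}\omega_{C_j}(z,\eta_{j+1})\big]\le\frac{N+1}\sigma\,\omega_\Omega(z,(x_{j+1}y_{j+1}))\le\frac{N+1}\sigma\big(1-\omega_\Omega(z,J)\big).\]
Exchanging $I_0$ and $I_N$ gives the same bound on the side of $\eta_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm::gff}}
\label{sec::gff}
We explore the curves in the order $\eta_1,\ldots,\eta_N$. Let $\LF_j$ be generated by the first $j$ curves, and let $G_j$ be the Green's function of their complement. Let $u_j$ be the bounded harmonic function on $D_j$ which equals $j$ on $\eta_j$ and agrees with $H$ on the rest of $\partial D_j$. On $D_j$, we define
\[Y_j:=u_j-\frac\sigma\pi a_{D_j,y_{j+1}},\qquad\Lambda_j:=\omega_{D_j}(\cdot,(y_Ny_{j+1})).\]
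Outside $D_j$, we put $Y_j:=h$ and $\Lambda_j:=0$. Thus $Y_0=u$ and $Y_N=h$. The first two lemmas hold for arbitrary marked points.

\begin{lemma}\label{lem::explore}
We have $Y_j=u+M_j+A_j$, with the following properties.
\begin{itemize}
\item For $j\le k$, we have $0\le A_j-A_k\le2\sigma(\Lambda_j-\Lambda_k)$, and $A_0=0$.
\item For fixed $z$, $M_j(z)$ is the value after $j$ curves of a continuous local martingale started at $0$. Its bracket at that time is $\frac\kappa{4\pi^2}\log(\CR_0(z)/\CR_j(z))$, where $\CR_j$ is the conformal radius in the complement of the first $j$ curves.
\item For bounded $\varphi$ with compact support, $(M_j,\varphi)$ is likewise the value of a continuous martingale, with bracket $\frac{\kappa}{4\pi^2}\iint\varphi\,(G_0-G_j)\,\varphi$.
\end{itemize}
\end{lemma}
\begin{proof}
Given $\LF_{j-1}$, map $D_{j-1}$ to $\HH$ with $y_j$ sent to $\infty$, and run the Loewner chain of $\eta_j$. Then $Y_{j-1}$ and $\Lambda_{j-1}$ evolve according to~\eqref{eqn::dY}. We put the $dB_t$ term into $M$ and the $dt$ term into $A$. Theorem~\ref{thm::drift} says exactly that $2\sigma\,d\Lambda_t\le dA_t\le0$.

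As $t\to\infty$, the pair $(Y_t,\Lambda_t)$ converges to $(h,0)$ on $C_{j-1}$. On $D_j$ with $j<N$, by~\eqref{eqn::sink}, it converges to
\[\big(Y_j+2\sigma\,\omega_{D_j}(\cdot,J_j),\ \Lambda_j+\omega_{D_j}(\cdot,J_j)\big).\]
We add the remaining jump $-2\sigma\omega_{D_j}(\cdot,J_j)$ to $A$. There is no jump for $j=N$. The brackets follow from~\eqref{eqn::hadamard} and the stochastic Fubini theorem, as in~\cite{SS13,She16}.
\end{proof}

The lemma also applies to the reversed curves, with the same $\LF_j$ and $D_j$. The computation leading to~\eqref{eqn::sum} gives
\begin{equation}\label{eqn::sumj}
|Y_j+Y_j^--2u_j|\le2\sigma\quad\text{on }D_j.
\end{equation}

The next lemma says that, in a long thin domain, the mean height forgets the marked points.

\begin{lemma}\label{lem::forget}
Consider two rainbows of $n$ curves in $\HH$, each with $0=x_1<\cdots<x_n\le\eps$ and $1/\eps\le y_n<\cdots<y_1=\infty$. If $\eps$ is small and $|z|=1$, then the two values of $\E[H(z)]$ differ by at most $Cn^2\eps^{1/2}$, where $C$ depends only on $\kappa$.
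\end{lemma}
\begin{proof}
The map $\iota$ fixes $z$ and exchanges the two groups of points. So it suffices to compare two rainbows with the same points $x_k$.

Put $L:=\eps^{-1/2}$. Grow the curves one after another, stopping each when it exits $B(0,L)$. The total capacity time is at most $L^2$, and $g_t(y_n)-W_t\ge1/(2\eps)$ throughout. By Theorem~\ref{thm::drift}, the two drifts differ by at most $Cn\eps$. By Girsanov's theorem, the relative entropy of the two laws of the initial segments is at most $Cn^2\eps$. Hence their total variation distance is at most $Cn\eps^{1/2}$.

The segments cut $B(0,L)\cap\HH$ into $n+1$ sectors. Let $j\in\{0,\ldots,n\}$ be the index of the sector containing $z$. Brownian motion from $z$ exits the slit domain through its arc $I_j$, unless it first reaches $\partial B(0,L)$. The latter has probability at most $C/L$. By (R2) and Corollary~\ref{cor::boundary}, we get $\PP[H(z)\ne j]\le Cn/L$. Since $H(z)$ and $j$ lie in $[0,n]$, the lemma follows.
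\end{proof}

From now on, $\Omega=\U$ and~\eqref{eqn::spacing} holds. Constants may depend on $\kappa$, $\delta$ and the test functions or compact sets involved, but not on $N$. We define $h$ through the M\"obius map onto $\HH$ which sends $0$ to $i$ and $y_1$ to $\infty$, and we define $h^-$ symmetrically.

\begin{lemma}\label{lem::rigidity}
There is a constant $C$ such that, with probability at least $1-C/N$, we have $|u(z)-j|\le C\log N$ for all $j$ and all $z\in\eta_j\cap\U$. On this event, $|H-u|\le C\log N$ off the curves.
\end{lemma}
\begin{proof}
We may assume that $N$ is large. Put $r_1:=N^{-5}$ and $r_2:=N^{-8}$. Let $\xi$ be the midpoint of one of the $2N$ arcs. If a curve meets $B(\xi,4r_1)$, then it crosses $B(\xi,8r_1)\setminus B(\xi,4r_1)$, so that $p((1-6r_1)\xi)\ge c$ in the notation of Corollary~\ref{cor::boundary}. Hence, outside an event of probability $CN^3r_1$, no curve meets any of these balls. We assume this below.

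The radii through the midpoints cut the collar $\{1-r_1\le|z|<1\}$ into $2N$ pieces. On the piece next to $x_i$ or $y_i$, we have $|u-i|\le2$. A curve cannot pass from one piece to another inside the collar. So if $\eta_j$ enters a piece, either it has an endpoint there or it meets the inner side of that piece. Therefore it suffices to consider $w\in\eta_j$ with $|w|\le1-r_1$.

Suppose that $u(w)\ge j+T$ with $T\ge20$. By the maximum principle, $w$ is joined to the circle $\{|z|=1-r_1\}$ by a path inside this circle on which $u\ge j+T-1$. Continue along the circle, in the direction of increasing heights, to $(1-r_1)\xi$, where $\xi$ is the midpoint of $I_N$. On the whole path, $u\ge j+T-5$. Its last point lies in $D_j$, at distance more than $r_2$ from $\eta_j$.

Follow the path backwards until it first comes within $r_2$ of $\eta_j$, and let $z$ be the nearest point of $\frac{r_2}{10}\Z^2$. Then $z\in D_j$ and $\dist(z,\eta_j)\in[r_2/2,2r_2]$. Since $|\nabla u|\le CN/r_1$ near the path, we have $u(z)\ge j+T-6$. Beurling's estimate gives $u_j(z)\le j+CN(r_2/r_1)^{1/2}\le j+1$. By~\eqref{eqn::sumj} and Lemma~\ref{lem::explore}, one of $|M_j(z)|$ and $|M^-_j(z)|$ is at least $T-C$, while both brackets are at most $C\log N$.

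For fixed $j$ and $z$, this has probability at most $4\exp(-c(T-C)^2/\log N)$. There are at most $CN^{17}$ pairs $(j,z)$, so a large multiple of $\log N$ is a suitable value of $T$. The lower bound for $u$ on $\eta_j$ follows by exchanging $I_0$ and $I_N$. The last assertion follows from the maximum principle in each $C_j$.
\end{proof}

It suffices to prove Theorem~\ref{thm::gff} along subsequences. By~\eqref{eqn::spacing}, we may assume that $x_{\lceil aN\rceil}\to x(a)$ and $y_{\lceil aN\rceil}\to y(a)$ uniformly in $a\in(0,1]$. The limits parameterize two closed arcs $\mathsf X$ and $\mathsf Y$, which share at most their endpoints. Then $u/N$ converges uniformly to a harmonic function $v$ which is continuous on $\overline\U$.

We have $\nabla v\ne0$ in $\U$. Indeed, map $\U$ to $\HH$ so that $x(a)<0<y(a)$ for $a\in(0,1)$. Then $\pi v=\Im\Psi$, where
\[z\Psi'(z)=\int_0^1\Big(\frac{y(a)}{z-y(a)}-\frac{x(a)}{z-x(a)}\Big)\,da,\]
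and the integrand has negative imaginary part. Consequently, $|\nabla u|\asymp N$ on compact subsets of $\U$. For $a\in(0,1)$, the set $\{v=a\}$ is a simple arc from $x(a)$ to $y(a)$, smooth inside $\U$, and $D(a):=\{v>a\}$ is a Jordan domain.

We now show that the winding term in $h$ does not fluctuate.

\begin{lemma}\label{lem::average}
For $\varphi\in C_c^\infty(\U)$, there are numbers $c_N$ such that $(h-H,\varphi)-c_N\to0$ in $L^1$. The same holds for $h^-$.
\end{lemma}
\begin{proof}
By~\eqref{eqn::sum} and Lemma~\ref{lem::explore}, the variable $(h-H,\varphi)$ is bounded in $L^2$. So it suffices to prove convergence in probability.

Let $m\sim N^{1/4}$ be an even integer. Let $\chi\ge0$ be a smooth $1$-periodic function, supported in $[\frac15,\frac45]+\Z$, with $\chi(s)+\chi(s+\frac12)=1$. We treat the test function $\tilde\varphi:=\chi(u/m)\varphi$ by conditioning on the curves $\eta_m,\eta_{2m},\ldots$, which we call the skeleton. The function $\varphi-\tilde\varphi$ is treated in the same way, with the indices shifted by $m/2$. We work on the event that the skeleton curves satisfy the bound of Lemma~\ref{lem::rigidity}.

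Let $B$ be the domain between $\eta_{km}$ and $\eta_{(k+1)m}$. We consider only those $B$ which meet the support of $\varphi$. Given the skeleton, these domains contain independent rainbows of $n=m-1$ curves. Let $\phi_B$ map $(B;x_{km+1},y_{km+1})$ to $(\HH;0,\infty)$, and put $\theta_B:=1-\frac1\pi\arg\phi_B$.

\emph{Step 1: the shape of $B$.} Fix a compact set $K\subset\U$. Each point of $B$ near $K$ is within $Cm/N$ of the skeleton, and $\Leb(B\cap K)\le Cm/N$. By repeated use of Beurling's estimate, Brownian motion started in $B\cap K$ reaches $\partial\U$ before the skeleton with probability at most $Ce^{-cN/m}$. On the two skeleton curves, $u/m-k$ equals $0$ and $1$ respectively, up to $O(\log N/m)$. Hence
\begin{equation}\label{eqn::shape}
\theta_B=\frac um-k+O\Big(\frac{\log N}m\Big),\qquad\nabla\theta_B=\frac{\nabla u}m+O\Big(\frac{\log N}m\cdot\frac{|\nabla u|}{m}\Big).
\end{equation}
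The first estimate holds on $B\cap K$. The second follows from the first at points of $K$ where $u/m-k\in[\frac1{20},\frac{19}{20}]$, since these points are at distance at least $cm/N$ from $\partial B$.

Let $z\in B$ be in the support of $\tilde\varphi$, and scale $\phi_B$ so that $|\phi_B(z)|=1$. Then $\theta_B(z)\in[\frac1{10},\frac9{10}]$, and the two ends of $B$ have harmonic measure at most $Ce^{-cN/m}$ from $z$. So the image of the rainbow in $B$ satisfies the assumption of Lemma~\ref{lem::forget} with $\eps=Ce^{-cN/m}$.

\emph{Step 2: the conditional variance.} Let $h_B$ be $km$ plus the field~\eqref{eqn::field} of the rainbow in $B$, pulled back by $\phi_B$. By the chain rule and~\eqref{eqn::sink},
\[h=h_B-\frac\sigma\pi\,a_{B,y_{km+1}}+O(\eps)\]
on the support of $\tilde\varphi$ in $B$. The error comes from the last component in $B$, where a different point is sent to infinity. By Lemma~\ref{lem::explore} applied in $B$, and since $H$ varies by at most $m$ in $B$, the conditional variance of $(h-H,\tilde\varphi\one_B)$ is at most
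\[C\iint_{B\times B}|\tilde\varphi|\,G\,|\tilde\varphi|+Cm^2\Big(\int_B|\tilde\varphi|\Big)^2.\]
Since $\int_B|\tilde\varphi|\le Cm/N$ and $m^3/N\to0$, the sum over $B$ tends to $0$.

\emph{Step 3: the conditional mean.} By Lemma~\ref{lem::mean}, the conditional mean of $h_B$ is $km+n\theta_B+o(1)$. By Lemma~\ref{lem::forget}, the conditional mean of $H$ is $km+n\theta_B+f_N(\theta_B)+o(1)$, where $f_N$ is a deterministic function on $[\frac1{10},\frac9{10}]$. By Theorem~\ref{thm::drift}, we have $|f_N|\le2$.

Work in the half-plane coordinate used to define $h$, and put $F:=\log\phi_B$. Then $a_{B,y_{km+1}}=\pi(1-\theta_B)+\arg F'$, so that
\begin{equation}\label{eqn::condmean}
\E[h-H\cond\text{skeleton}]=-f_N(\theta_B)-\sigma(1-\theta_B)-\frac\sigma\pi\arg F'+o(1).
\end{equation}

We claim that $\arg F'(z)$ is within $o(1)$ of a deterministic function of $z$. Let $\ell$ be the level line of $\theta_B$, run from $x_{km+1}$ to $z$. Then $-\arg F'$ is the tangent angle of $\ell$, followed continuously from its initial value in $(0,\pi)$. Since $\ell$ is simple, the argument of the chord $\ell(t)-\ell(s)$ has a continuous branch on the triangle $\{s\le t\}$. Therefore the tangent angle at $z$ is the limit of $\arg(z-\ell(s))$, followed continuously from its value in $(0,\pi)$ at the starting point.

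The curve $\ell$ lies in $B$, hence within $o(1)$ of the arc $\{v=a\}$, where $a=km/N$. By~\eqref{eqn::shape}, in every compact set it is $C^1$-close to this arc and has the orientation from $x(a)$ to $y(a)$. Thus $\ell$ first stays in a small neighborhood of $x(a)$, and then follows the arc up to $z$. This determines the above limit up to $o(1)$, and proves the claim.

It remains to integrate the first two terms in~\eqref{eqn::condmean} against $\tilde\varphi$. Use $s=u/m-k$ and the harmonic conjugate of $u/N$ as local coordinates. By~\eqref{eqn::shape}, for each fixed value of the second coordinate, the map $s\mapsto\theta_B$ is $o(1)$-close to the identity in $C^1$. By a change of variables, replacing $\theta_B$ by $u/m-k$ changes the integral over $B$ by $o(m/N)$. This uses only the bound $|f_N|\le2$. After summing over $B$, the conditional mean of $(h-H,\tilde\varphi)$ is a deterministic number plus $o(1)$. Together with Step 2, this proves the lemma for $h$. The statement for $h^-$ follows by (R1).
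\end{proof}

Next, we show that the bounded term $A$ does not fluctuate either. Here we use reversibility once more: the forward error lives near $\mathsf Y$, the backward error lives near $\mathsf X$, and their difference is asymptotically deterministic.

\begin{lemma}\label{lem::driftterm}
For $\varphi\in C_c^\infty(\U)$, the variance of $(A_N,\varphi)$ tends to $0$.
\end{lemma}
\begin{proof}
Put $s_j:=\E[h-Y_j\cond\LF_j]$, so that $(s_j,\varphi)=\E[(A_N-A_j,\varphi)\cond\LF_j]$. By Lemma~\ref{lem::mean} applied in $D_j$,
\begin{equation}\label{eqn::sj}
|s_j|\le2\sigma\Lambda_j\quad\text{in }\U,\qquad\Delta s_j=-2\sigma\sum_{k>j}\E[\mu_k\cond\LF_j]\quad\text{in }D_j.
\end{equation}

\emph{Step 1.} Fix $a\in(0,1)$ and let $j=\lfloor aN\rfloor$. We show that the variance of $(s_j,\varphi)$ tends to $0$. By Lemma~\ref{lem::rigidity}, with probability tending to one, $D_j$ lies between $D(a+o(1))$ and $D(a-o(1))$. Hence harmonic measures of circular arcs in $D_j$ converge in probability to those in $D(a)$. In particular, $\Lambda_j\to\omega_{D(a)}(\cdot,\mathsf Y)\one_{D(a)}$ and $\Lambda_j^-\to\omega_{D(a)}(\cdot,\mathsf X)\one_{D(a)}$.

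The suitably normalized uniformizing maps of $D_j$ converge as well. By reflection, they converge up to the open circular part of $\partial D(a)$, where the branches of the arguments are fixed. Thus $Y_j-Y_j^-$ converges to a deterministic function, locally uniformly in $D(a)$. Now
\[s_j-s_j^-=\E[h-h^-\cond\LF_j]-(Y_j-Y_j^-).\]
By Lemma~\ref{lem::average}, $(s_j-s_j^-,\psi)$ is asymptotically deterministic for every $\psi\in C_c^\infty(D(a))$.

By Lemma~\ref{lem::rigidity} and Beurling's estimate, the bounded function $\sum_k\omega_k$ tends to $0$ in probability, uniformly on compact sets. Since $0\le\mu_k\le\Delta\omega_k$, the expected mass given by $\sum_k\mu_k$ to a compact set tends to $0$. The same holds for the reversed curves.

Let $(s,s^-)$ be a subsequential limit in law of $(s_j,s_j^-)$, for the weak-$*$ topology on a ball of $L^\infty(\U)^2$. By~\eqref{eqn::sj} and the preceding remarks, $s$ and $s^-$ vanish outside $D(a)$ and are harmonic in $D(a)$. Their difference is deterministic, and
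\[|s|\le2\sigma\,\omega_{D(a)}(\cdot,\mathsf Y),\qquad|s^-|\le2\sigma\,\omega_{D(a)}(\cdot,\mathsf X).\]
Let $(\tilde s,\tilde s^-)$ be an independent copy. The bounded harmonic function $s-\tilde s=s^--\tilde s^-$ vanishes on $\partial D(a)\setminus(\mathsf X\cap\mathsf Y)$. As $\mathsf X\cap\mathsf Y$ is finite, this function is zero. So $s$ is deterministic, which proves the claim.

\emph{Step 2.} Fix an integer $q$. Put $j_k:=\lfloor kN/q\rfloor$ and $d_k:=(A_{j_{k+1}}-A_{j_k},\varphi)$. Since $(A_j+s_j,\varphi)$ is a martingale and $s_N=0$,
\[(A_N,\varphi)-\E[(A_N,\varphi)]=\sum_{k<q}\big(d_k-\E[d_k\cond\LF_{j_k}]\big)+\sum_{k<q}\big((s_{j_{k+1}},\varphi)-\E[(s_{j_{k+1}},\varphi)\cond\LF_{j_k}]\big).\]
By Step 1, the second sum tends to $0$ in $L^2$ as $N\to\infty$. The variance of the first sum is at most $\sum_k\E[d_k^2]$. By Lemma~\ref{lem::explore}, we have $|d_k|\le2\sigma(\Lambda_{j_k}-\Lambda_{j_{k+1}},|\varphi|)$. Therefore
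\[\limsup_{N\to\infty}\sum_{k<q}\E[d_k^2]\le4\sigma^2\sum_{k<q}\Big(\lambda\big(\tfrac kq\big)-\lambda\big(\tfrac{k+1}q\big)\Big)^2,\qquad\lambda(a):=\int_{D(a)}\omega_{D(a)}(\cdot,\mathsf Y)\,|\varphi|.\]
The function $\lambda$ is monotone and continuous on $[0,1]$, with $D(0)=\U$ and $D(1)=\emptyset$. So the right-hand side tends to $0$ as $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::gff}]
Fix $\varphi\in C_c^\infty(\U)$. By Lemmas~\ref{lem::explore}, \ref{lem::average} and~\ref{lem::driftterm},
\[(H-\E[H],\varphi)-(M_N,\varphi)\longrightarrow0\quad\text{in }L^1.\]
The variable $(M_N,\varphi)$ is the terminal value of a continuous martingale whose total bracket is
\[\frac\kappa{4\pi^2}\iint\varphi\,(G-G_N)\,\varphi.\]
We have $0\le G_N\le G$, and $G_N(z,w)=0$ unless $z$ and $w$ lie in the same component $C_j$. By Lemma~\ref{lem::rigidity}, the largest area of a component within the support of $\varphi$ tends to $0$ in probability. Hence the bracket converges in probability to $\frac\kappa{4\pi^2}\iint\varphi\,G\,\varphi$. By the Dubins--Schwarz theorem, $(M_N,\varphi)$ converges in law to a centered Gaussian variable with this variance. By linearity in $\varphi$, all finite-dimensional distributions converge to those of $\frac{\sqrt\kappa}{2\pi}\Gamma$.

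Finally, \eqref{eqn::sum} and Lemma~\ref{lem::explore} bound the variance of $(H,\varphi)$ by $C\|\varphi\|_{L^2}^2$, uniformly in $N$, first for $\varphi\in C_c^\infty(\U)$ and then for all $\varphi\in L^2(\U)$. Expanding in the Dirichlet eigenfunctions of $\U$ and using Weyl's law, we find that $\E\|H-\E[H]\|^2_{\mathcal H^{-s'}}$ is bounded for every $s'>1$. For $s'<s$, the embedding of $\mathcal H^{-s'}(\U)$ into $\mathcal H^{-s}(\U)$ is compact. This gives tightness in $\mathcal H^{-s}(\U)$, and the theorem follows.
\end{proof}

{\small
\begin{thebibliography}{FLPW}
\bibitem[AK08]{AK08} T.~Alberts and M.~J.~Kozdron. Intersection probabilities for a chordal SLE path and a semicircle. \emph{Electron. Commun. Probab.} 13, 2008.
\bibitem[Bef08]{Bef08} V.~Beffara. The dimension of the SLE curves. \emph{Ann. Probab.} 36, 2008.
\bibitem[BPW21]{BPW21} V.~Beffara, E.~Peltola and H.~Wu. On the uniqueness of global multiple SLEs. \emph{Ann. Probab.} 49, 2021.
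\bibitem[dMS16]{dMS16} A.~del Monaco and S.~Schlei{\ss}inger. Multiple SLE and the complex Burgers equation. arXiv:1506.04679.
\bibitem[Dub09]{Dub09} J.~Dub\'edat. SLE and the free field: partition functions and couplings. \emph{J. Amer. Math. Soc.} 22, 2009.
\bibitem[FLPW]{FLPW} Y.~Feng, M.~Liu, E.~Peltola and H.~Wu. Multiple SLEs for $\kappa\in(0,8)$: Coulomb gas integrals and pure partition functions. arXiv:2406.06522.
\bibitem[HK18]{HK18} I.~Hotta and M.~Katori. Hydrodynamic limit of multiple SLE. arXiv:1712.02049.
\bibitem[Joh98]{Joh98} K.~Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91, 1998.
\bibitem[Kar20]{Kar20} A.~Karrila. UST branches, martingales, and multiple SLE(2). \emph{Electron. J. Probab.} 25, 2020.
\bibitem[KK21]{KK21} M.~Katori and S.~Koshida. Gaussian free fields coupled with multiple SLEs driven by stochastic log-gases. \emph{Adv. Stud. Pure Math.} 87, 2021.
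\bibitem[Ken01]{Ken01} R.~Kenyon. Dominos and the Gaussian free field. \emph{Ann. Probab.} 29, 2001.
\bibitem[KL07]{KL07} M.~J.~Kozdron and G.~F.~Lawler. The configurational measure on mutually avoiding SLE paths. \emph{Fields Inst. Commun.} 50, 2007.
\bibitem[Liu24]{Liu24} M.~Liu. Decomposition of hypergeometric SLE and reversibility. arXiv:2401.03503.
\bibitem[MS16]{MS16} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164, 2016.
\bibitem[PW19]{PW19} E.~Peltola and H.~Wu. Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF. \emph{Comm. Math. Phys.} 366, 2019.
\bibitem[RS05]{RS05} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161, 2005.
\bibitem[Sch00]{Sch00} O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118, 2000.
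\bibitem[SS13]{SS13} O.~Schramm and S.~Sheffield. A contour line of the continuum Gaussian free field. \emph{Probab. Theory Related Fields} 157, 2013.
\bibitem[She16]{She16} S.~Sheffield. Conformal weldings of random surfaces: SLE and the quantum gravity zipper. \emph{Ann. Probab.} 44, 2016.
\bibitem[Wu20]{Wu20} H.~Wu. Hypergeometric SLE: conformal Markov characterization and applications. \emph{Comm. Math. Phys.} 374, 2020.
\bibitem[Zha08]{Zha08} D.~Zhan. Reversibility of chordal SLE. \emph{Ann. Probab.} 36, 2008.
\bibitem[Zha10]{Zha10} D.~Zhan. Reversibility of some chordal SLE$(\kappa;\rho)$ traces. \emph{J. Stat. Phys.} 139, 2010.
\end{thebibliography}
}

\end{document}
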